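# Chiral Order and Low-Lying States of Quantum XXZ Antiferromagnets on a Triangular Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the easy-plane *XXZ* antiferromagnet on the triangular lattice breaks its chiral symmetry, in the ground state and at low temperatures, in two regions of parameters. One contains every spin $S$, including $S=1/2$, with the anisotropy $\Delta$ in an interval just above $-1/2$. The other contains every $-1/2<\Delta<1$, including the *XY* model, with $S$ large. The main result is an inequality showing that any state with reduced chirality has an excitation energy at least proportional to the linear size $L$. We deduce that all levels up to an excitation energy of order $L$ form pairs of opposite parity, split by at most $\exp(-cL^{3/2})$. In these regions this establishes the two-fold spectrum and the mechanism of chiral symmetry breaking that Momoi inferred from approximate states and small clusters. No long-range order is assumed, and reflection positivity is not used.

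## 1. Introduction

The *XXZ* antiferromagnet on the triangular lattice,
$$H=\sum_{\langle i,j\rangle}\left(S_i^xS_j^x+S_i^yS_j^y+\Delta S_i^zS_j^z\right),\tag{1.1}$$
is a basic example of a frustrated quantum magnet. For $-1/2<\Delta<1$ its classical ground states are planar $120^\circ$ structures. They form two circles, distinguished by the sign of the chirality. The question is whether this order survives quantum fluctuations.

Momoi [1] proposed approximate low-lying states of two types, $\alpha$ and $\beta$, which are even and odd under the $60^\circ$ rotation of the lattice. He argued that they occur in nearly degenerate pairs and that a superposition within a pair creates the spontaneous chirality. His evidence came from $S=1/2$ clusters of at most 36 sites. Other numerical work also supports an ordered ground state [2]. At $\Delta=-1/2$, Momoi and Suzuki [3] found exact ground states, now known as three-colouring states [4]. The persistence of their order for $\Delta>-1/2$ has been studied numerically [5].

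The rigorous theory of low-lying states, due to Horsch and von der Linden [6] and to Koma and Tasaki [7], takes long-range order as a hypothesis. For a discrete symmetry it then gives a partner of the ground state within an energy $O(1/N)$, where $N$ is the number of sites.

The known proofs of long-range order do not apply to (1.1). Infrared bounds and chessboard estimates [8] require reflection positivity, which is not available here. Recent proofs of Néel order [9, 10] concern hypercubic lattices. Quantum Pirogov–Sinai theory [11] and the quantum Peierls argument of Yin and Lucas [12] treat small perturbations of commuting models. The latter allows gapless systems and gives a pair of levels split by $e^{-cL}$. For the *classical XY* antiferromagnet on the triangular lattice, Bach *et al.* [13] derived the surface energy of a chiral domain wall. To our knowledge, chiral order has not been proved for the quantum model at any $\Delta>-1/2$.

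In this paper we prove chiral order when $(2\Delta+1)/S$ is small and $\Delta$ is bounded away from 1. We also prove that the whole low-lying spectrum is paired. The method is variational. Given any state, we locate domain walls by a sequence of soft measurements and remove them to obtain a trial state. Since we measure only near a fixed row and column and near the walls already found, all errors are proportional to a length rather than to the volume.

Several ingredients are borrowed. Flipping a domain by a truncated symmetry is Peierls' idea, used for quantum states in [12]. Joining domains through a low-energy frame follows the classical analysis in [13], and the random projection used there below is that of Hardt, Kinderlehrer and Lin [14]. The exponential weight in Section 3 is of Agmon type. Related weights, and local spin measurements, appear in [10].

Section 2 states the main inequality. Section 3 derives the symmetry breaking and the two-fold structure from it. The inequality is proved in Section 4, and Section 5 is a summary. Local estimates are proved in Appendix A and two topological facts in Appendix B.

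## 2. An inequality for low-lying states

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be unit vectors at mutual angles of $120^\circ$. The sites are $i=i_1\mathbf e_1+i_2\mathbf e_2$, with $i_1,i_2$ taken modulo $L$. Here $L$ is a multiple of 3 and $N=L^2$. The sublattice of $i$ is $\nu(i)=i_1+i_2 \bmod 3$. The chirality is
$$Q^z=\frac2{\sqrt3}\sum_i\sum_{k=1}^3(\mathbf S_i\times\mathbf S_{i+\mathbf e_k})^z,\qquad q=\frac{Q^z}{3S^2N}.\tag{2.1}$$
The classical ground states have $q=\pm1$. For a density matrix $\rho$ we write
$$F_T(\rho)=\langle H\rangle_\rho-T\,\mathrm{Ent}(\rho),\qquad \mathrm{Ent}(\rho)=-\mathrm{Tr}\,\rho\log\rho .$$

**Theorem 1.** *Let $\Delta_1<1$ and $0<\varepsilon<1$. There is $c_0>0$ with the following property. If*
$$-\tfrac12<\Delta\le\Delta_1,\qquad \frac{2\Delta+1}{S}\le c_0,\tag{2.2}$$
*then there are $\tau>0$, $T_0>0$ and an integer $L_0$ such that*
$$F_T(\rho)-\min F_T\ \ge\ \tau L\left(1-\varepsilon-\langle q^2\rangle_\rho\right)\tag{2.3}$$
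*for every state $\rho$, every $0\le T\le T_0$ and every sufficiently large multiple $L$ of $L_0$. In particular, with $E_0$ the ground-state energy,*
$$H-E_0\ \ge\ \tau L\,(1-\varepsilon-q^2).\tag{2.4}$$

From now on $L$ is a large multiple of $L_0$. We shall use the following bound on the cost of a measurement.

**Lemma 1.** *Let $A$ be Hermitian. Let $f_+,f_0,f_-$ be real, smooth, compactly supported functions with $\sum_kf_k^2=1$ on the spectrum of $A$. Put $p_k=\langle f_k(A)^2\rangle_\rho$ and $\rho_k=f_k(A)\rho f_k(A)/p_k$. Then*
$$\sum_kp_kF_T(\rho_k)\le F_T(\rho)+C_f\|[A,[A,H]]\|+T\log3 .\tag{2.5}$$

*Proof.* The mean energy changes by $-\frac12\sum_k\langle[f_k(A),[f_k(A),H]]\rangle$. Write $f_k(A)$ as a Fourier integral and use $\|[e^{isA},[e^{is'A},H]]\|\le|ss'|\,\|[A,[A,H]]\|$.

Next, $\rho=\sum_k\rho^{1/2}f_k(A)^2\rho^{1/2}$, and the $k$th term has the same spectrum as $p_k\rho_k$. The upper bound on the entropy of a mixture gives $\mathrm{Ent}(\rho)\le\log3+\sum_kp_k\mathrm{Ent}(\rho_k)$. ∎

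## 3. Two-fold structure of the low-lying states and the symmetry breaking

In this section we assume (2.2) with $\varepsilon\le1/8$. Constants may depend on $S$, $\Delta$ and $\varepsilon$, but not on $L$. The inversion $I:i\mapsto-i$ commutes with $H$ and reverses $q$.

**(1) Symmetric states.** By (2.3), every ground state and every Gibbs state with $T\le T_0$ has the long-range order
$$\langle q^2\rangle\ge1-\varepsilon.\tag{3.1}$$

**(2) States with spontaneous chirality.** Let $\langle\cdot\rangle_B$ be an equilibrium state of $H-BQ^z$ at $0\le T\le T_0$. Then for every $B>0$
$$\liminf_{L\to\infty}\langle q\rangle_B\ge\sqrt{1-\varepsilon}.\tag{3.2}$$

Implications of this kind are known [7]; here is a direct proof. Let $\rho$ be an $I$-invariant minimizer of $F_T$, and let $0<a<a'<\sqrt{1-\varepsilon}$. Apply Lemma 1 to $A=q$, with $f_+=0$ below $a$ and $f_+=1$ on the spectrum above $a'$. The distribution of $q$ is symmetric and uniformly bounded, so (3.1) keeps $p_+$ away from zero. Each outcome has $F_T(\rho_k)\ge\min F_T$, and therefore $F_T(\rho_+)\le\min F_T+O(1)$. Using $\rho_+$ as a trial state for $H-BQ^z$ gives $\langle q\rangle_B\ge a-O(1/(BN))$. This proves (3.2).

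At $T>0$ the rotation symmetry about the $z$ axis is unbroken [15]. For $0<T\le T_0$ the model thus has spontaneous chirality without in-plane sublattice magnetization.

**(3) Pairs of low-lying states.** We call a state of type $\alpha$ if $I=1$ and of type $\beta$ if $I=-1$. Let $\mathcal K$ be any subspace invariant under $H$, $q$ and $I$. One example is the whole Hilbert space. Another is the space studied in [1], consisting of the states with given $S^z_{\rm total}$ that are invariant under sublattice translations and $C_{3V}$. On that space $I$ equals the $60^\circ$ rotation, so our types agree with those of [1].

Let $E_1^\alpha\le E_2^\alpha\le\cdots$ and $E_1^\beta\le E_2^\beta\le\cdots$ be the levels of the two types in $\mathcal K$.

**Theorem 2.** *If one of $E_k^\alpha,E_k^\beta$ is at most $E_0+\tau L/4$, then both exist and*
$$|E_k^\alpha-E_k^\beta|\le e^{-cL^{3/2}},\tag{3.3}$$
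*where $c>0$ is independent of $k$, $\mathcal K$ and $L$.*

*Proof.* Each of $A=q$ and $A=q^2$ is a sum of terms acting on at most four sites, and the terms containing a given site have total norm at most $C/N$. Counting overlapping terms gives
$$\|\mathrm{ad}_A^m(H)\|\le CN\,m!\,(C/N)^m.\tag{3.4}$$

Let $P$ project on the energies at most $E_0+\tau L/4$. Put $\Gamma_a=e^{-aq^2/2}$. Let $\phi(a)$ be the largest eigenvalue of $P\Gamma_a^2P$, with unit eigenvector $\psi=P\psi$, and put $\varphi=\Gamma_a\psi$. Then $\|\varphi\|^2=\phi(a)$. Since $P$ commutes with $H$,
$$\langle\varphi,\Gamma_aH\Gamma_a^{-1}\varphi\rangle=\langle P\Gamma_a^2\psi,H\psi\rangle=\phi(a)\langle\psi,H\psi\rangle .$$

The Hermitian part of $\Gamma_aH\Gamma_a^{-1}$ is $\cosh(\frac a2\mathrm{ad}_{q^2})H$. Take $a\le a_*=c_1L^{3/2}$ with $c_1$ small. By (3.4), this Hermitian part differs from $H$ by at most $Ca^2/N\le\tau L/8$. Inequality (2.4) now gives
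$$\langle\varphi,q^2\varphi\rangle\ge\left(\tfrac78-\tfrac14-\tfrac18\right)\phi(a)=\tfrac12\phi(a).$$
The function $\phi$ is Lipschitz, and $\phi'=-\langle\varphi,q^2\varphi\rangle$ wherever it is differentiable. Hence $\phi(a_*)\le e^{-a_*/2}$.

Let $\Pi_+,\Pi_0,\Pi_-$ project on $q>\frac12$, $|q|\le\frac12$ and $q<-\frac12$. From $\Pi_0\le e^{a_*/4}\Gamma_{a_*}^2$ we obtain
$$\|\Pi_0P\|^2\le e^{-a_*/4}.\tag{3.5}$$
Taking $z=c_2N$ with $c_2$ small, (3.4) also gives
$$\|\Pi_-H\Pi_+\|\le e^{-z}\|e^{-zq}He^{zq}\|\le CNe^{-c_2N}.\tag{3.6}$$

The operator $\Sigma=\Pi_+-\Pi_-$ preserves $\mathcal K$ and exchanges the two types. By (3.5) and (3.6), it is injective on the range of $P$ and changes each Rayleigh quotient there by at most $e^{-cL^{3/2}}$. Apply it to the span of the first $k$ eigenvectors of the type whose $k$th level is lower. The min–max principle gives (3.3). ∎

If $\psi$ is an eigenstate of definite type in this energy range, then $(\psi\pm\Sigma\psi)/\sqrt2$ are superpositions of the two types. They have the energy of $\psi$ and satisfy $\pm\langle q\rangle\ge1/2$, both up to exponentially small errors. This is the mechanism proposed in [1].

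## 4. Proof of the inequality

### (1) Energy of a triangle

Put $\mathbf s_i=\mathbf S_i/S$ and $t=(2\Delta+1)/3\in(0,1)$. Each site $i$ is the *base point* of the two triangles $\{i,i+\mathbf e_k,i+\mathbf e_1+\mathbf e_2\}$, $k=1,2$. For a triangle $p$ define
$$h_p^0=\sum_{\langle i,j\rangle\subset p}\left(s_i^xs_j^x+s_i^ys_j^y-\tfrac12s_i^zs_j^z\right)+\tfrac32,$$
$$h_p^1=\sum_{\langle i,j\rangle\subset p}\mathbf s_i\cdot\mathbf s_j+\tfrac32=\tfrac12\Big|\sum_{i\in p}\mathbf s_i\Big|^2-\frac3{2S},$$
and $h_p=(1-t)h_p^0+th_p^1$. We work with
$$\mathcal H=\sum_ph_p=\frac{2H}{S^2}+3N,\qquad\mathcal F=\frac{2F_T}{S^2}+3N,\qquad\mathcal F_0=\min\mathcal F.\tag{4.1}$$

We regard each spin as the symmetric state space of $2S$ spin-$1/2$ *constituents*. Then $\mathbf s_i$ is the average of their Pauli vectors $\boldsymbol\sigma_a$, and $h_p^0$ is the average of the same expression $\hat h^0$ for three Pauli vectors.

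Direct diagonalization shows that $\hat h^0$ is six times the projection on the two symmetric states with $S^z=\pm1/2$. Thus $h_p^0\ge0$ and $h_p\ge-3t/(2S)$.

Let $R$ be the rotation by $120^\circ$ about the $z$ axis. For any unit vector $\mathbf n$, the operator $\hat h^0$ annihilates the product state with directions $\mathbf n,R\mathbf n,R^2\mathbf n$ [3]. Hence $h_p^0\le3\sum_{i\in p}(1-\mathbf s_i\cdot R^{\nu(i)}\mathbf n)$. Using also $|\mathbf s_i-\mathbf n|^2=2(1-\mathbf s_i\cdot\mathbf n)+1/S$, we get
$$h_p\le C\sum_{i\in p}\left(1-\mathbf s_i\cdot R^{\nu(i)}\mathbf n\right)+Ct\left((n^z)^2+1/S\right).\tag{4.2}$$
In a product of coherent states with directions $R^{\nu(i)}\mathbf n(i)$ we have $\langle h_p^1\rangle=\frac12|\sum_{i\in p}R^{\nu(i)}\mathbf n(i)|^2$, and so
$$\langle h_p\rangle\le C\max_{i,j\in p}\left(|\mathbf n(i)-\mathbf n(j)|^2+t\,n^z(i)^2\right).\tag{4.3}$$
In particular $\mathcal F_0\le0$.

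### (2) Cells and boxes

We treat two cases together. Put $t_1=(2\Delta_1+1)/3$ and $\ell=\log r$, and choose $r,\mu,\delta$ as follows.

| Case | $r$ | $\mu$ | $\delta$ |
|---|---|---|---|
| (I) $t\le t_0$ with $t_0$ small; any $S$ | least multiple of 3 with $r\ge t^{-1/3}$ | $1/r$ | $C_0\ell/r^2$ |
| (II) $t_0\le t\le t_1$; $S$ large | $30$ | $1$ | $C_0/S$ |

Here and in Appendix A, the constants $C,c,C_0$ are absolute in case (I) and depend only on $t_0,t_1$ in case (II). In both cases $r\ge30$, $c\mu\le tr^2\le C\mu$ and $tr/S\le C\delta$.

Divide the lattice into *cells* $u$ of $r\times r$ sites. Distances between sites, between cells, and between the boxes defined below are taken in the maximum norm. "Adjacent" means at distance 1, and connectedness refers to this adjacency.

The *core* of $u$ is the union of the triangles $\{i,i+\mathbf e_1,i+\mathbf e_1+\mathbf e_2\}$ with $\nu(i)=0$ that lie in $u$ at distance at least 10 from its complement. These triangles are disjoint. The core has $n\ge cSr^2$ constituents on each sublattice, and $1/n\le\delta$ if $C_0$ is large.

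Let $\mathbf m_{u\nu}$ be the average Pauli vector of the core on sublattice $\nu$. Let $\mathcal H_u$ be the sum of $h_p$ over the triangles with base point in $u$. Define
$$\kappa_u=\frac2{3\sqrt3}\sum_\nu(\mathbf m_{u\nu}\times\mathbf m_{u,\nu+1})^z,\qquad\mathcal E_u=\langle\mathcal H_u\rangle+\delta,\qquad\gamma_u=\ell\sum_{|v-u|\le3}\mathcal E_v.\tag{4.4}$$
The operators $\kappa_u$ are uniformly bounded and commute with each other. Also $\kappa_u$ commutes with $\mathcal H_v$ for $v\ne u$. A bar denotes the average over all cells, and $\mathbb E$ the average over random outcomes.

**Lemma 2.** *If $C_0$ is large, then $\mathcal E_u\ge\delta/2$ in every state. There is a measurement on each core, whose outcome is a unit vector $\boldsymbol\Omega_u$, such that in every state and for adjacent $u,v$*
$$\langle(\kappa_u-\kappa_v)^2\rangle+\mu\langle(1-\kappa_u^2)^2\rangle\le C\gamma_u,\tag{4.5}$$
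$$\mathbb E\left[|\boldsymbol\Omega_u-\boldsymbol\Omega_v|^2+\mu(\Omega_u^z)^2\right]\le C\gamma_u,\tag{4.6}$$
$$|\langle q^2\rangle-\langle\bar\kappa^2\rangle|\le C\bar\gamma^{1/2}+Cr^2/N.\tag{4.7}$$
*If the state is supported in the spectral subspace $\lambda\kappa_u\ge1/4$, where $\lambda=\pm1$, then for every site $i$ of a cell adjacent to $u$*
$$\mathbb E\left\langle1-\mathbf s_i\cdot R^{\lambda\nu(i)}\boldsymbol\Omega_u\right\rangle\le C\gamma_u.\tag{4.8}$$
*The bracket in (4.8) is taken in the state conditioned on $\boldsymbol\Omega_u$.*

The proof is given in Appendix A.

Next group the cells into *boxes* of $b\times b$ cells. Put $L_0=rb$ and $M=L/L_0$. For a small $\eta>0$ set
$$K=\frac{\eta b\sqrt\mu}{\ell},\qquad w=\left\lceil\frac b{\sqrt K}\right\rceil,\qquad\theta=\frac{\delta b^2}K+\frac{r\ell\log b}b+\frac{\ell\log b}{\sqrt K}.\tag{4.9}$$
For fixed $\eta$, the number $\theta$ can be made arbitrarily small:

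- In case (I), take $b=\lceil r^{5/4}\rceil$. Then $\theta=O(r^{-1/4}\log^2r)$, which is small when $t_0$ is small.
- In case (II), take $b$ large and then $S$ large.

We may therefore assume that $K$ and $b\sqrt\mu$ are large and that $w+2\le b/8$. We define $T_0$ by
$$(2T_0/S^2)\,r^2\log(2S+1)=\delta.\tag{4.10}$$

### (3) Locating the walls

To *label* a cell $u$ is to perform the measurement of Lemma 1 with $A=\kappa_u$. We use fixed functions with $f_\pm$ supported in $\pm[\frac14,\infty)$ and $f_0$ supported in $[-\frac12,\frac12]$. The outcome is the label of $u$. The state then lies in the corresponding spectral subspace and stays there when other cells are labelled.

A commutator with $\kappa_u$ of an operator on a bounded number of constituents involves only a fraction $C/n$ of the terms of $\kappa_u$. Hence $\|[\kappa_u,[\kappa_u,\mathcal H]]\|\le Cr^2/n^2\le C\delta$. By (2.5), labelling one cell raises the mean of $\mathcal F$ by at most $C\delta$, whatever the state.

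Fix a state $\rho$ and a *cross* $X$, the union of one row and one column of boxes. For a set $D$ of boxes, let $D_k$ be the set of boxes within distance $k$ of it. Start with $D=X$ and proceed as follows.

1. Label all cells of $D_3$ that have no label yet.
2. If some unflagged box $B\in D_3$ has $\sum_{u\in B}\mathcal E_u>K$ in the current state, *flag* the first such box, add it to $D$, and return to 1. Otherwise stop.

The procedure ends after finitely many steps. Let $\rho_*$ be the final state, $D$ the final set and $Z$ the number of flagged boxes. Then $|D|\le2M+Z$, and $D_2$ is connected. Adding the costs of the steps gives
$$\mathbb E\,\mathcal F(\rho_*)\le\mathcal F(\rho)+C\delta b^2\,\mathbb E|D|.\tag{4.11}$$

A box is flagged only after all its cells have been labelled. Later measurements commute with its energy and so preserve the mean of that energy. Therefore
$$\mathbb E\sum_{B\text{ flagged}}\ \sum_{u\in B}\mathcal E_u(\rho_*)\ge K\,\mathbb EZ.\tag{4.12}$$

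In the next two parts we fix the outcome and evaluate $\mathcal E_u$ and $\gamma_u$ in $\rho_*$.

### (4) The sign of a box

Consider a self-avoiding path of at least $b$ labelled cells. We claim that, unless its labels are all $+$ or all $-$,
$$\sum_{u\in\text{path}}\gamma_u\ge c\sqrt\mu.\tag{4.13}$$

By (4.5), it suffices to bound $\sum(k_u-k_v)^2+\mu\sum(1-k_u^2)^2$ from below. Here the $k_u$ are joint eigenvalues of the $\kappa_u$ compatible with the labels, and the first sum runs over consecutive cells.

If two consecutive labels are $+$ and $-$, the first sum is at least $1/4$. Otherwise some label is 0, so some $|k_u|\le1/2$. Consider the next $m=\lceil\mu^{-1/2}\rceil$ cells on the longer side of the path. If all have $|k|\le3/4$, the second term is at least $c\mu m$. If one has $|k|>3/4$, the first sum is at least $1/(16m)$. This proves (4.13).

Call a box $B\in D_2$ *calm* if neither it nor an adjacent box is flagged. Each of these nine boxes then has $\sum\mathcal E_u\le K$. The sum of $\gamma_u$ over the cells within distance $b/4$ of $B$ is therefore at most $C\ell K$.

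The $k$th *ring* of $B$ is the set of cells at distance $k$ from $B$. The $k$th *frame* is the union of the rings $k-w,\dots,k$. By averaging, we can choose $k\in[b/8,b/4]$ such that
$$\sum_{\rm ring}\gamma_u+\frac1w\sum_{\rm frame}\gamma_u\le\frac{C\ell K}b=C\eta\sqrt\mu.\tag{4.14}$$
Let $U_B$ be the square formed by this ring and its interior. For small $\eta$, (4.13) shows that all labels on the ring equal one sign $\lambda(B)$.

*Adjacent calm boxes have the same sign.* Indeed, the ring of $B$ passes through an adjacent box $B'$ and through the opposite neighbour of $B$, which is disjoint from $U_{B'}$. It therefore meets the ring of $B'$.

Let $\kappa_B$ be the average of $\kappa_u$ over a calm box. Extend each of its $b$ rows of cells to the ring. By (4.13), all but $C\eta b$ of these rows carry only the label $\lambda(B)$. On those rows $|\kappa_u-\lambda(B)|\le|1-\kappa_u^2|$ on the support of $\rho_*$. Thus (4.5) gives
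$$\langle(\kappa_B-\lambda(B))^2\rangle\le C\eta+\frac{C\ell K}{\mu b^2}\le C\eta.\tag{4.15}$$

### (5) Removing the walls

Call the boxes of $D_2\setminus D_1$ *shell boxes*. They are calm. Define the set of cells
$$U=D_1\cup\bigcup_{B\text{ shell}}U_B.$$
It is connected, and $D_2\subset U\subset D_3$. Let $d_u$ be the distance from $u\in U$ to the complement of $U$, with $d_u=\infty$ if the complement is empty. The cells with $d_u=1$ are *boundary cells*, and those with $d_u\le w+1$ form the *layer*.

A cell $u$ of the layer is not in $D_1$. It therefore belongs to some $U_B$ with $B$ a shell box, and it lies in the frame of $B$. If $u$ is a boundary cell, it lies on the ring. We give $u$ the sign $\lambda(B)$.

Two squares $U_B,U_{B'}$ can overlap or touch only if $B,B'$ are equal or adjacent. Hence this sign is well defined and agrees on adjacent cells of the layer. On boundary cells it equals the label. By Lemma 3 of Appendix B, all boundary cells adjacent to a given component of the complement of $U$ have the same sign. The lemma applies because $U$ contains a full row and a full column of cells.

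We build a trial state $\rho'$ in three operations.

*(a) Measurement and flip.* Measure $\boldsymbol\Omega_u$ in the layer. In each component of the complement whose sign is negative, rotate all spins by $\pi$ about the $x$ axis. Let $\tilde{\boldsymbol\Omega}_u$ be $\boldsymbol\Omega_u$ rotated in the same way if $u$ has negative sign, and $\boldsymbol\Omega_u$ otherwise.

The rotation turns $R^{-1}$ into $R$. So (4.6) holds for $\tilde{\boldsymbol\Omega}$ in the layer, and (4.8) holds with $\lambda=+1$ for boundary cells $u$ and neighbouring sites outside $U$. The mean energy of each triangle disjoint from $U$ is unchanged.

*(b) A direction for each cell.* Put $\chi_u=\max\{0,1-(d_u-1)/w\}$. Choose $\boldsymbol\xi$ uniformly in the unit disc of the $xy$ plane, and set
$$\mathbf y_u=\chi_u\tilde{\boldsymbol\Omega}_u+(1-\chi_u)\boldsymbol\xi,\qquad\mathbf n_u=\mathbf y_u/|\mathbf y_u|\qquad(u\in U).$$
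Let $o_u$ be the maximum of $|\mathbf n_u-\mathbf n_v|$ over adjacent $v\in U$, and let $W_u=o_u^2+\mu(n_u^z)^2$. Outside the layer $W_u=0$. In the layer,
$$W_u\le C\min\left\{1,\frac{g_u^2}{|\mathbf y_u|^2}\right\},\qquad g_u=\frac2w+\max_v|\tilde{\boldsymbol\Omega}_u-\tilde{\boldsymbol\Omega}_v|+\sqrt\mu\,|\tilde\Omega_u^z|,$$
where $v$ runs over the adjacent cells of the layer.

If $\chi_u\ge2/3$, then $|\mathbf y_u|\ge1/3$. Otherwise the $xy$ part of $\mathbf y_u$ has probability density at most $9/\pi$ on the unit disc. In both cases the $\boldsymbol\xi$-average of $W_u$ is at most $Cg_u^2\log(2+1/g_u)$. By (4.6),
$$\mathbb EW_u\le C(\gamma_u+w^{-2})\log b.\tag{4.16}$$

*(c) A direction for each site.* Regard the cells as closed squares of side $r$. Give each corner the value $\mathbf n_v$ of one cell $v\in U$ containing it, and interpolate along each edge by a shortest geodesic.

The boundary of a cell $u$ is then mapped to a loop of length at most $\min\{4\pi,Co_u\}$. Such a loop misses a spherical cap of fixed radius. Project stereographically from the centre of that cap, and extend the map linearly along rays from the centre of the cell, to which we assign a corner value. This gives a continuous unit vector field $\mathbf n(\cdot)$ on $U$. On the cell $u$ it has Lipschitz constant at most $Co_u/r$ and stays within $Co_u$ of $\mathbf n_u$. All these choices can be made measurably.

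Replace the spin at each site $i$ of $U$ by the coherent state with direction $R^{\nu(i)}\mathbf n(i)$. The average over $\boldsymbol\Omega$ and $\boldsymbol\xi$ is $\rho'$.

*Energy after the replacement.* By (4.3), the triangles contained in $U$ have total energy at most $C\sum_u\mathbb EW_u$.

Each boundary cell $u$ meets at most $Cr$ triangles that also have a vertex outside $U$. For these we use (4.2) with $\mathbf n=\mathbf n_u=\tilde{\boldsymbol\Omega}_u$. A vertex outside $U$ contributes at most $C\gamma_u$, by (4.8). A vertex inside $U$ lies in a boundary cell $v$ and contributes at most $C\,\mathbb E(o_u^2+o_v^2)$.

By (4.14) and (4.16), the total energy of the triangles meeting $U$ is at most
$$C|D|\left\{\left(\frac{\ell Kw}b+\frac bw\right)\log b+r\left(\frac{\ell K}b+\frac b{w^2}\right)\log b+\delta b\right\}\le C\theta K|D|.$$

*Energy before the replacement.* In $\rho_*$, the triangles with base point in $U$ have energy $\sum_{u\in U}(\mathcal E_u-\delta)$. The other triangles meeting $U$ contribute at least $-Crt/S\ge-C\delta$ per boundary cell.

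*Entropy.* The restrictions of $\rho'$ and $\rho_*$ to the complement of $U$ are unitarily equivalent. By subadditivity and the Araki–Lieb inequality, the entropies of $\rho'$ and $\rho_*$ differ by at most $2|U|r^2\log(2S+1)$. By (4.10), this changes $\mathcal F$ by at most $2\delta|U|$.

Since $\mathcal E_u\ge0$ and $|U|\le49b^2|D|$, we conclude that
$$\mathcal F_0\le\mathcal F(\rho')\le\mathcal F(\rho_*)-\sum_{B\text{ flagged}}\ \sum_{u\in B}\mathcal E_u+C\theta K|D|.$$
Average this, and use (4.11), (4.12) and $|D|\le2M+Z$. For small $\theta$ we obtain
$$\frac{\mathbb EZ}M\le2\,\frac{\mathcal F(\rho)-\mathcal F_0}{KM}+C\theta.\tag{4.17}$$

### (6) Long-range order

By Lemma 4 of Appendix B, all but at most $18Z$ boxes of $X$ are calm and have a common sign. Let $\kappa'$ and $\kappa''$ be the averages of $\kappa_u$ over the row and the column of $X$. Then (4.15) gives
$$\langle1-\kappa'\kappa''\rangle_{\rho_*}\le C\sqrt\eta+CZ/M.$$
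The labelling commutes with $\kappa'\kappa''$, so the mean of the left side is $\langle1-\kappa'\kappa''\rangle_\rho$. The average of $\kappa'\kappa''$ over the $M^2$ crosses is $\bar\kappa^2$. By (4.17), for some $C_1\ge1$,
$$1-\langle\bar\kappa^2\rangle_\rho\le C(\sqrt\eta+\theta)+C_1\frac{\mathcal F(\rho)-\mathcal F_0}{KM}.\tag{4.18}$$

Set $\tau=S^2K/(2C_1rb)$. If $\mathcal F(\rho)-\mathcal F_0\ge KM$, then (2.3) is immediate. Otherwise $\mathcal F_0\le0$ and (4.10) give $\langle\mathcal H\rangle_\rho\le KM+\delta N/r^2$. In the state $\rho$ we then have
$$\bar\gamma\le C\ell\delta+O(1/L)\le C\theta+O(1/L).$$
By (4.7), we may replace $\bar\kappa$ by $q$ in (4.18) at the cost $C\sqrt\theta+O(L^{-1/2})$. Taking $\eta$ small, then $\theta$ small, then $L$ large proves (2.3).

Case (I) fixes $t_0$. Case (II), with this $t_0$, holds for all $S$ above some $S_0$. With $c_0=3t_0/S_0$, condition (2.2) implies one of the two cases. Theorem 1 is proved. ∎

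## 5. Summary

We showed that reducing the chirality of the triangular *XXZ* antiferromagnet costs a free energy at least proportional to $L$, provided $(2\Delta+1)/S$ is small and $\Delta$ is bounded away from 1. This gives chiral long-range order and spontaneous chirality at zero and low temperatures. It also pairs every low-lying level of type $\alpha$ with one of type $\beta$ to within $e^{-cL^{3/2}}$.

The constant $c_0$ has not been evaluated. For $S=1/2$ the proof covers an interval of $\Delta$ above $-1/2$, and we do not claim that it reaches $\Delta=0$. The sublattice magnetization at $T=0$ and the Heisenberg point $\Delta=1$ involve the breaking of a continuous symmetry and are not settled here.

## Appendix A. Estimates for the states of a cell

We prove Lemma 2. The vector $\psi$ denotes a purification of the state, and $P_{aa'}$ the exchange of two constituents. For a set $\mathcal R$ of sites, $G_{\mathcal R}$ is the sum of $h_p^0$ over the triangles with base point in $\mathcal R$.

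### A.1 Exchange within a sublattice

Take seven spins $1/2$ on a hexagon, with centre 0 and outer sites $1,\dots,6$ in cyclic order. We claim that
$$1-P_{13}\le C\sum_{p\ni0}\hat h_p^0.\tag{A.1}$$
The space is finite-dimensional, so it suffices to show that $(1-P_{13})\varphi=0$ for every $\varphi$ in the kernel of the right side.

Represent the basis state with up spins on a set $A$ by the monomial $\prod_{a\in A}x_a$. For each triangle $abc$, the vector $\varphi$ is orthogonal to
$$g_{abc}=x_a+x_b+x_c,\qquad g'_{abc}=x_ax_b+x_bx_c+x_cx_a,$$
multiplied by any such monomial in the other variables. We have
$$g_{012}-g_{023}=x_1-x_3,\qquad g'_{012}-g'_{023}=(x_1-x_3)(x_0+x_2),$$
$$x_1g'_{023}-x_3g'_{012}=(x_1-x_3)x_0x_2.$$
Hence $(1-P_{13})\varphi$ is the product of a singlet on $13$, a singlet on $02$ and a vector $\varphi'$ on $456$.

This product still satisfies the conditions for the triangles $045$ and $056$. Since spin 0 is maximally entangled with spin 2, the vector $\varphi'$ is orthogonal to $1$, $x_4+x_5$ and $x_4x_5$ on the pair $45$. Thus $\varphi'$ is a singlet on $45$, and likewise on $56$. This forces $\varphi'=0$ and proves (A.1).

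Now let $\mathcal R$ be a square of side between $r$ and $7r$. Let $a,a'$ be constituents at sites $i,j$ of one sublattice, both at distance at least 10 from the complement of $\mathcal R$. Then
$$\|(1-P_{aa'})\psi\|^2\le C\ell\,\langle G_{\mathcal R}\rangle.\tag{A.2}$$

For $i=j$ the left side vanishes. Otherwise choose one constituent at each site, including $a$ and $a'$. By symmetry within each site, $\langle\hat h_p^0\rangle=\langle h_p^0\rangle$. We move the exchange along paths, as is done for ferromagnets in [16]. The quantity $\|(1-\pi)\psi\|$ is subadditive under products of permutations $\pi$. The exchange of the ends of a path is a product of the exchanges along it, each used at most twice.

Consider the rectangular grid of sites of $i+3\mathbb Z^2$ at distance at least 5 from the complement of $\mathcal R$. Each grid edge consists of two steps of the type (A.1), since $3\mathbf e_1=(\mathbf e_1-\mathbf e_2)+(\mathbf e_1-\mathbf e_3)$. The site $j$ is at most one such step from a grid site $j'$.

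Give each grid edge the length $\|(1-P)\psi\|$, and let $d$ be the resulting distance from $i$. The standard $O(\log r)$ bound on the effective resistance of a planar grid gives
$$d(j')^2\le C\ell\sum_{\rm edges}|\nabla d|^2\le C\ell\,\langle G_{\mathcal R}\rangle.$$
This proves (A.2).

It follows that conjugating an operator $O$ by a bounded number of such exchanges changes $\langle O\rangle$ by at most
$$C\|O\|\,(\ell\langle G_{\mathcal R}\rangle)^{1/2}.\tag{A.3}$$

### A.2 Lower bound on the energy

Put $Y_u=|\sum_\nu\mathbf m_{u\nu}|^2$. We show that, for large $C_0$,
$$\mathcal E_u\ge c\left(\langle G_u\rangle+\mu\langle Y_u\rangle\right)+\delta/2.\tag{A.4}$$

In case (II), convexity bounds $Y_u$ by the average of $|\sum_{i\in p}\mathbf s_i|^2$ over the triangles defining the core. Thus $\mathcal H_u\ge c(G_u+Y_u)-C/S$.

In case (I), apply (A.3) with $\mathcal R=u$ to each $h_p^1$ at distance at least 10 from the complement of $u$. Moving its three constituents to uniformly chosen positions in the core replaces it by
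$$\sum_{\nu<\nu'}\mathbf m_{u\nu}\cdot\mathbf m_{u\nu'}+\tfrac32\ \ge\ \tfrac12Y_u-\frac3n,$$
where we used $\mathbf m_{u\nu}^2\le1+2/n$. The remaining triangles number at most $Cr$ and have $h_p^1\ge-3$. Hence
$$\langle\mathcal H_u\rangle\ge\tfrac12\langle G_u\rangle+c\mu\langle Y_u\rangle-C\mu(\ell\langle G_u\rangle)^{1/2}-C(tr+1/n)\ge\tfrac14\langle G_u\rangle+c\mu\langle Y_u\rangle-\frac{C\ell}{r^2}.$$
This proves (A.4).

Taking for $\mathcal R$ the $7\times7$ cells around $u$, we see that the left side of (A.2) is at most $C\gamma_u$ throughout the $5\times5$ cells around $u$. Also $1/n\le C\gamma_u$. The bounds by $C\gamma_u$ derived below for the cell $u$ therefore hold for its adjacent cells too.

We can now prove (4.7). Write $q$ as the average of operators $q_u$, where $q_u$ is the mean normalized chirality of the triangles based in $u$. For $|u-v|\ge2$, both $q_uq_v$ and $\kappa_u\kappa_v$ are averages of one operator on six constituents. Their placements differ by at most six exchanges near $u$ or $v$. Their expectations thus differ by at most $C(\gamma_u^{1/2}+\gamma_v^{1/2})$. The remaining pairs $u,v$ form a fraction $9r^2/N$, and (4.7) follows.

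### A.3 A classical triangle

For unit vectors $\boldsymbol\Omega_0,\boldsymbol\Omega_1,\boldsymbol\Omega_2$ put $z_\nu=\Omega_\nu^z$ and
$$\Omega_\nu^x+i\Omega_\nu^y=A_0+A_+\omega^\nu+A_-\omega^{-\nu},\qquad\omega=e^{2\pi i/3}.$$
The classical values of $h^0$ and of the chirality are
$$V=\tfrac92|A_0|^2+\tfrac14\sum_{\nu<\nu'}(z_\nu-z_{\nu'})^2,\qquad\kappa(\Omega)=|A_+|^2-|A_-|^2.$$

Take Fourier components of $|\Omega_\nu^x+i\Omega_\nu^y|^2=1-z_\nu^2$. The constant component gives $|A_0|^2+|A_+|^2+|A_-|^2=1-\frac13\sum z_\nu^2$. The coefficient of $\omega^{-\nu}$ gives $|A_+\bar A_-+A_0\bar A_++A_-\bar A_0|\le C\sqrt V$, so $|A_+A_-|^2\le CV$. Consequently
$$0\le1-\kappa(\Omega)^2\le C(V+z_0^2),\qquad z_0^2\le C\Big(V+\Big|\sum_\nu\boldsymbol\Omega_\nu\Big|^2\Big).\tag{A.5}$$
If $\lambda\kappa(\Omega)\ge1/8$, then $|A_\lambda|^2\ge1/8$ and $|A_{-\lambda}|^2\le CV$. In that case
$$|\boldsymbol\Omega_\nu-R^{\lambda\nu}\boldsymbol\Omega_0|^2\le CV.\tag{A.6}$$

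### A.4 Measurement of the directions

Let $\mathbf J=n\mathbf m_{u\nu}/2$ be the total spin of the core on sublattice $\nu$. Measure its magnitude $j$, and then a direction $\boldsymbol\Omega_{u\nu}$ with the coherent-state measure $\frac{2j+1}{4\pi}|j,\Omega\rangle\langle j,\Omega|\,d\Omega$. This measurement is familiar from quantum de Finetti theorems [17]. Its first moment is the operator $\mathbf J/(j+1)$ [18]. The vector in Lemma 2 is $\boldsymbol\Omega_u=\boldsymbol\Omega_{u0}$.

Let $a$ be a constituent of sublattice $\nu$, outside the core of $u$, in $u$ or an adjacent cell. The eigenvalues of $\mathbf J\cdot\boldsymbol\sigma_a$ are $j$ and $-j-1$. Since $1/(j+1)\le2(1-2j/n)+4/n$, we have
$$1-\frac{\mathbf J\cdot\boldsymbol\sigma_a}{j+1}\le2(1-\mathbf m_{u\nu}\cdot\boldsymbol\sigma_a)+\frac4n.$$
Now $1-\boldsymbol\sigma_{a'}\cdot\boldsymbol\sigma_a=(1-P_{aa'})^2$, so (A.2) gives
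$$\mathbb E\langle1-\boldsymbol\Omega_{u\nu}\cdot\boldsymbol\sigma_a\rangle\le C\gamma_u.\tag{A.7}$$

Take one constituent from each vertex of a triangle in $u$ disjoint from the core. Let $\Pi$ project on their product state with directions $\boldsymbol\Omega_{u\nu}$. From $V\Pi=\Pi\hat h^0\Pi$ and $\hat h^0\ge0$ we get $V\le2\hat h^0+C(1-\Pi)$. Moreover $1-\Pi\le\frac12\sum_a(1-\boldsymbol\Omega_{u\nu(a)}\cdot\boldsymbol\sigma_a)$.

For a constituent outside both cores we also have
$$\tfrac14|\boldsymbol\Omega_{u\nu}-\boldsymbol\Omega_{v\nu}|^2\le2-(\boldsymbol\Omega_{u\nu}+\boldsymbol\Omega_{v\nu})\cdot\boldsymbol\sigma_a.$$
With (A.7), these inequalities yield
$$\mathbb EV\le C\gamma_u,\qquad\mathbb E|\boldsymbol\Omega_{u\nu}-\boldsymbol\Omega_{v\nu}|^2\le C\gamma_u.\tag{A.8}$$

We next compare operators with outcomes. Let $\mathcal W$ be the isometry taking a vector to its coherent-state amplitudes in the cell $u$. It records $j_0,j_1,j_2$, and functions of the outcomes act on the amplitudes by multiplication. For a unit vector $\varphi$ with fixed $j_0,j_1,j_2$, the first-moment formula gives
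$$\sum_{k=x,y,z}\|(\mathcal Wm_{u\nu}^k-\Omega_{u\nu}^k\mathcal W)\varphi\|^2=\Big(1-\frac{2j_\nu}n\Big)^2+\frac{4j_\nu}{n^2}\le\mathcal D,$$
where $\mathcal D=\sum_\nu(1-2j_\nu/n+2/n)$. Since $\mathcal D\le\sum_\nu(1-\mathbf m_{u\nu}^2+4/n)$, inequality (A.2) gives $\langle\mathcal D\rangle\le C\gamma_u$.

The operators $m_{u\nu}^k$ preserve each sector $(j_0,j_1,j_2)$ and have norm at most 1. Replacing one factor at a time, we find for any fixed polynomial $f$ that, in each sector,
$$\|\mathcal Wf(\mathbf m)-f(\Omega)\mathcal W\|\le C_f\sqrt{\mathcal D}.\tag{A.9}$$
Thus $\|f(\mathbf m)\psi\|$ and $(\mathbb Ef(\Omega)^2)^{1/2}$ differ by at most $C_f\gamma_u^{1/2}$. The same holds for polynomials in the variables of two adjacent cells.

Apply this first to the components of $\sum_\nu\mathbf m_{u\nu}$. With (A.4), (A.5) and (A.8), it gives (4.6). Applying it next to $1-\kappa_u^2$ and to $\kappa_u-\kappa_v$ gives (4.5).

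It remains to prove (4.8). Take $\lambda=+1$; the other sign is identical. Let $\Pi_1$ project on $\kappa_u\ge1/4$ and $\Pi_2$ on $\kappa(\Omega)\le1/8$. Then
$$\Pi_2\mathcal W\Pi_1=\int_0^\infty e^{s\kappa(\Omega)}\Pi_2\left(\mathcal W\kappa_u-\kappa(\Omega)\mathcal W\right)\Pi_1e^{-s\kappa_u}\,ds.$$
By (A.9), this operator has norm at most $C\sqrt{\mathcal D}$ in each sector. If $\Pi_1\psi=\psi$, the event $\kappa(\Omega)\le1/8$ therefore has probability at most $C\gamma_u$. From (A.6) and (A.8) we get
$$\mathbb E|\boldsymbol\Omega_{u\nu}-R^\nu\boldsymbol\Omega_u|^2\le C\gamma_u.$$

Finally, any two unit vectors satisfy
$$1-\boldsymbol\Omega'\cdot\boldsymbol\sigma\le2(1-\boldsymbol\Omega\cdot\boldsymbol\sigma)+|\boldsymbol\Omega-\boldsymbol\Omega'|^2.$$
Combining this with (A.7) and averaging over the constituents of the site proves (4.8). ∎

## Appendix B. Relations between signs along a boundary

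Consider a periodic square grid in which each vertex is joined to its eight neighbours. The first lemma uses the cycle argument of Timár [19].

**Lemma 3.** *Let $A$ be a connected set of vertices and $O$ a component of its complement. Suppose that some row and some column contain no edge between $A$ and $O$. Suppose also that each edge between $A$ and $O$ has a sign, and that two such edges in a common 3-cycle have the same sign. Then all these edges have the same sign.*

*Proof.* A 3-cycle contains zero or two edges between $A$ and $O$, and hence an even number of positive ones. The given row and column contain none. Modulo 2, these cycles generate all cycles of the grid. Every closed path therefore contains an even number of positive edges.

If both signs occurred, we could enter $O$ by a positive edge, leave it by a negative edge, and return within $A$. This closed path would contain exactly one positive edge, a contradiction. ∎

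**Lemma 4.** *In Section 4, all but at most $18Z$ boxes of $X$ are calm and have a common sign.*

*Proof.* Let $\mathcal N$ consist of the flagged boxes and their neighbours, so $|\mathcal N|\le9Z$. We may assume $9Z<M$, since $|X|<2M$. A box outside $\mathcal N$ is calm if it belongs to $X$ or is adjacent to $\mathcal N$.

Let $\mathcal N_k$ be a component of $\mathcal N$. Some rows and columns avoid $\mathcal N_k$, and all of them lie in one component $O_k$ of its complement. A box outside $O_k$ has both its row and its column meeting $\mathcal N_k$. At most $2|\mathcal N_k|$ boxes of $X$ have this property. By Lemma 3, the boxes of $O_k$ adjacent to $\mathcal N_k$ have one sign.

It remains to compare two boxes $B,B'$ of $X$ that lie in every $O_k$. Follow a path in $X$ from $B$ to $B'$. The sign is constant while the path avoids $\mathcal N$. Whenever the path is about to enter a component $\mathcal N_k$, jump to the box just after its last visit to $\mathcal N_k$.

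The box before the jump is joined to $B$ through the pieces already followed and the components already passed, so it lies in $O_k$. The box after the jump is joined to $B'$ without meeting $\mathcal N_k$, so it also lies in $O_k$. The jump therefore preserves the sign, and $\lambda(B)=\lambda(B')$. ∎
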